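\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\bb}{\hat\beta^{\mathrm{b}}}
\newcommand{\be}{\hat\beta^{\mathrm{e}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\title{\textbf{Optimal wavelet thresholding in the Poissonian interactions model at all parent densities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.85\textwidth}
\noindent\textbf{Abstract:} We observe $n$ parents, uniform on $[0;T]$, and their pooled children, a parent at $U$ generating a Poisson process of intensity $h(\cdot-U)$. We determine how well $h$ can be estimated for all $n\ge1$ and $T\ge1$. A data-driven thresholding estimator satisfies an oracle inequality in which keeping $k$ of the $d_j$ wavelet coefficients of level $j$ costs
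\[\frac{k\log(ed_j/k)}{\min(n,T)+4^{-j}n/T},\]
and a lower bound shows that this cost is optimal up to a constant. This removes the term $n/T^2$ and the superfluous logarithms from an inequality of Sansonnet. For smoothness $s$, the minimax quadratic risk is of order $\min\{\min(n,T)^{-2s/(2s+1)},(T/n)^{2s/(2s+3)}\}$, and it is attained adaptively with no logarithmic loss. The same minimax rate holds at a point. In an intermediate range of $T$, it is polynomially faster than the rate stated to be optimal by Hoffmann and Trabs.

\medskip
\noindent\textbf{Keywords:} Adaptive estimation, Cox process, dispersal density, interactions model, minimax lower bounds, oracle inequalities, wavelets.

\medskip
\noindent\textbf{MSC2020:} Primary 60G55, 62G05; secondary 62C20, 62G20.
\end{minipage}
\end{center}

\section{Introduction}

This paper is about recovering the interaction between two types of events when the links between individual events are hidden. We use the model that Sansonnet \cite{San} introduced to detect favored distances between two motifs along a genome. The parents $U_1,\dots,U_n$ are independent and uniform on $[0;T]$. Given the parents, $N^1,\dots,N^n$ are independent Poisson processes on $\R$ with intensities $h(\cdot-U_i)$. We observe the parents and the process of children
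\begin{equation}\label{model}
N=\sum_{i=1}^nN^i,\qquad\text{with conditional intensity}\qquad \nu(t)=\sum_{i=1}^nh(t-U_i).
\end{equation}
The aim is to estimate the reproduction function $h$. When $n\ll T$, families are far apart and the problem is close to ordinary intensity estimation \cite{Rey,RBR}. When $n\gg T$, each child has many plausible parents.

For bounded and compactly supported $h$, with wavelet coefficients $\beta_\lambda$, Theorem 1 of \cite{San} provides a thresholding estimator whose quadratic risk is at most a constant times
\begin{equation}\label{san}
\inf_m\Big\{\sum_{\lambda\notin m}\beta_\lambda^2+\Big[\frac{(\log n)^4}{n}+\frac{n(\log n)^2}{T^2}\Big]|m|\Big\}+\frac1n+\frac n{T^2},
\end{equation}
where $m$ ranges over sets of indices with levels $2^j\le n$. This bound gives nothing when $T\le\sqrt n$. The corresponding testing problem is treated in \cite{STM}, and a discrete circular version of the model is analyzed with a weighted Lasso in \cite{HRRSW}.

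The closest later work is that of Hoffmann and Trabs \cite{HT}. Their model is \eqref{model} with a Poisson number of parents, rescaled by $\sigma=1/T$. They found that two sources of information compete: the correlation between parents and children, and the profile of the children near the ends of the interval, which leads to a deconvolution problem. For $h$ of known H\"older smoothness $s$, they bound the mean squared error at a point by
\begin{equation}\label{ht}
\min\Big\{\min(n,T)^{-\frac{2s}{2s+1}}+\frac n{T^2},\ \Big(\frac Tn\Big)^{\frac{2s}{2s+3}}\Big\},
\end{equation}
and they state a matching lower bound. Thus $n/T^2$ appears in both works, and in the second it is presented as unavoidable.

We show that it can be avoided, and we identify the optimal bounds. The information available on a coefficient of level $j$ turns out to be
\begin{equation}\label{info}
I_j=\min(n,T)+\frac{n}{4^jT}.
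\end{equation}
We prove an oracle inequality with this quantity and a lower bound that matches it for every sparsity profile. The minimax rate for smoothness $s$ is then
\begin{equation}\label{rate}
r_{n,T}=\min\Big\{\min(n,T)^{-\frac{2s}{2s+1}},\ \Big(\frac Tn\Big)^{\frac{2s}{2s+3}}\Big\},
\end{equation}
both in $L_2$ and at a point. In particular, the lower bound stated in \cite{HT} cannot hold when $n^{(2s+1)/(4s+4)}\ll T\ll n^{(2s+1)/(2s+2)}$.

The main new step is a centering. From the children counted around each parent, we subtract those counted around a fictitious parent placed half a turn away on the circle $\R/T\Z$. This recalls the shift correction of cross-correlograms in neuroscience \cite{PGM}. Here it makes the interference between families an exact Rademacher chaos. The other ingredients are borrowed. Our estimator based on the ends of the interval is that of \cite{HT}, which rests on the inversion formula of Groeneboom and Jongbloed \cite{GJ}. Penalties of the form $k\log(ed/k)$ come from \cite{BM,ABDJ}, and their levelwise use in inverse problems from \cite{JP}. Estimating the noise level inside the threshold follows \cite{RBR,San}.

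Section 2 describes the method and states the results. Section 3 explains how the estimator is computed, and Section 4 lists the remaining limitations. The proofs are in Section 5 (Appendix).

\section{General results}

\subsection{Notations}

Throughout, $n\ge1$, $T\ge1$, $\rho=n/T$ and $M=\min(n,T)$. As in \cite{San}, a bound $A>0$ on the support of $h$ is known. We write $\mathcal H(L)$ for the set of functions $0\le h\le L$ supported in $[-A;A]$; the bound $L$ is unknown. We set $\beta(f)=\int fh$.

We fix a pair of biorthogonal wavelet Riesz bases of $L_2(\R)$ \cite{CDF}. They are generated by bounded functions $\phi,\psi$ (analysis) and $\tilde\phi,\tilde\psi$ (reconstruction), supported in $[-B;B]$ with $B\ge1$, and $\int\psi=\int\tilde\psi=0$. For $\lambda=(j,z)$ with $z\in\Z$, let $\varphi_\lambda=\phi(\cdot-z)$ if $j=-1$ and $\varphi_\lambda=2^{j/2}\psi(2^j\cdot-z)$ if $j\ge0$, and define $\tilde\varphi_\lambda$ likewise. Put
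\[\delta_j=2^{-\max(j,0)},\qquad \Lambda_j=\{(j,z):|z|\le A/\delta_j+B\},\qquad d_j=|\Lambda_j|\asymp2^j,\qquad\Lambda=\bigcup_{j\ge-1}\Lambda_j.\]
Then $h=\sum_{\lambda\in\Lambda}\beta_\lambda\tilde\varphi_\lambda$ with $\beta_\lambda=\beta(\varphi_\lambda)$. For $\lambda=(j,z)\in\Lambda$, we also set $\chi_\lambda=\delta_j^{-1}\1_{[z\delta_j;(z+1)\delta_j[}$. Both $\varphi_\lambda$ and $\chi_\lambda$ are supported in $[-R;R]$, where $R=A+2B$.

The basis is called \emph{Lipschitz} if $\phi$ and $\psi$ are Lipschitz on $\R$, as are Daubechies wavelets of high enough order. The piecewise constant analysis wavelets of \cite{San} are not. To cover both cases, we set
\[v_j=\begin{cases}1/I_j&\text{if the basis is Lipschitz,}\\ 1/M&\text{otherwise,}\end{cases}\qquad\qquad\ell_j(k)=\log\frac{ed_j}{k}\quad(1\le k\le d_j).\]
The map $k\mapsto k\ell_j(k)$ is increasing, and we give it the value $0$ at $k=0$.

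Let $f$ be bounded and supported in $[-R;R]$. We use two estimators of $\beta(f)$. If $T>8R$, let $\tau=T/2$. For a nonempty set $\mathcal P\subset\{1,\dots,n\}$, the \emph{bulk estimator} is
\begin{equation}\label{bulk}
\bb(f)=\frac1{|\mathcal P|}\sum_{i\in\mathcal P}\int f^\circ(t-U_i)\,dN_t,\qquad f^\circ(t)=\sum_{z\in\Z}(-1)^zf(t+z\tau).
\end{equation}
If $f$ is Lipschitz, the \emph{edge estimator} is defined for every $T\ge1$ by
\begin{equation}\label{edge}
\be(f)=\frac Tn\int f^\sharp(t)\,dN_t,\qquad f^\sharp(t)=-\1_{t\ge-A}\sum_{z\ge0}f'(t+zT).
\end{equation}
Only the terms with $z\le2R$ contribute, so $\|f^\sharp\|_p\le(2R+1)\|f'\|_p$ for $p\in\{2,\infty\}$.

\begin{lem}\label{lemvar}
Let $h\ge0$ be integrable and supported in $[-A;A]$, and take $\mathcal P=\{1,\dots,n\}$. Both estimators are unbiased for $\beta(f)$, and
\[\var\,\bb(f)\le\frac1n\int f^2h+\frac{2\|h\|_1+4\|h\|_1^2}{T}\|f\|_2^2,\qquad
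\var\,\be(f)\le\frac Tn\big(\|h\|_1+\|h\|_1^2\big)\|f^\sharp\|_2^2.\]
\end{lem}

For $f=\varphi_\lambda$ at level $j$, these bounds are of order $1/M$ and $4^j/\rho$. The smaller of the two is of order $1/I_j$. Unlike the bound in Lemma 2.1 of \cite{San}, the first one does not deteriorate as $n$ grows.

\subsection{Description of the method}

To obtain exponential inequalities, we apply \eqref{bulk} to the least crowded half of the parents. Write $\dist(u)$ for the distance from $u$ to $\tau\Z$, and let
\[c_i=\big|\{l\le n:\dist(U_i-U_l)\le4R\}\big|.\]
Except in Lemma \ref{lemvar} and Theorem \ref{thmpoint}, $\mathcal P$ consists of the $\lceil n/2\rceil$ indices with the smallest $c_i$, ties being broken by the index. We set $\hat c=\max_{i\in\mathcal P}c_i$ and $\hat v=\hat c/|\mathcal P|$.

The levels $j\ge-1$ are treated in three ways.
\begin{itemize}
\item If the basis is Lipschitz and $\rho4^{-j}\ge\max(M,2^j)$, then $j$ is an \emph{edge level}. We set $\hat\beta_\lambda=\be(\varphi_\lambda)$ for $\lambda\in\Lambda_j$, $\hat v_j=4^j/\rho$ and $\hat\mu_j(k)=1$.
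\item If $j$ is not an edge level, $T>8R$ and $2^j\le M$, then $j$ is a \emph{bulk level}. We set $\hat\beta_\lambda=\bb(\varphi_\lambda)$ for $\lambda\in\Lambda_j$, $\hat v_j=\hat v$ and
\[\hat\mu_j(k)=1+\max_{S\subset\Lambda_j,\,|S|=k}\ \frac1k\sum_{\lambda\in S}|\bb(\chi_\lambda)|.\]
\item All other levels are discarded.
\end{itemize}
Let $\mathcal J$ be the set of edge and bulk levels, and let $\hat a=1+N(\R)/n$. Given $\gamma>0$, the threshold at level $j\in\mathcal J$ and rank $k$ is
\begin{equation}\label{thr}
\eta_j(k)=\gamma\,\hat a\Big(\sqrt{\hat\mu_j(k)\,\hat v_j\,\ell_j(k)}+2^{j/2}\,\hat v_j\,\ell_j(k)\Big).
\end{equation}
Finally, we choose
\begin{equation}\label{est}
\hat m_j\in\operatorname*{argmin}_{m\subset\Lambda_j}\Big\{\sum_{\lambda\in\Lambda_j\setminus m}\hat\beta_\lambda^2+\sum_{k=1}^{|m|}\eta_j(k)^2\Big\}\qquad\text{and set}\qquad\tilde h=\sum_{j\in\mathcal J}\sum_{\lambda\in\hat m_j}\hat\beta_\lambda\tilde\varphi_\lambda.
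\end{equation}
The estimator uses neither a norm of $h$ nor its smoothness.

\subsection{Main result and discussions}

\begin{thm}\label{thmoracle}
There is $\gamma_0$, depending only on $A$ and the basis, such that for all $\gamma\ge\gamma_0$, $n\ge1$, $T\ge1$ and $h\in\mathcal H(L)$,
\[\E\|\tilde h-h\|_2^2\le C\inf_{m\subset\Lambda}\Big\{\sum_{\lambda\in\Lambda\setminus m}\beta_\lambda^2+\sum_{j\ge-1}v_j\,|m_j|\log\frac{ed_j}{|m_j|}\Big\}+Cv_0,\]
where $m_j=m\cap\Lambda_j$ and $C$ depends only on $\gamma$, $A$, $L$ and the basis.
\end{thm}

In any basis, including those of \cite{San}, a coefficient with $2^j\le n$ costs at most $C(1/n+1/T)\log n$ for $n\ge2$. Since $2(\log n)/T\le(\log n)^2/n+n/T^2$, the bound of Theorem \ref{thmoracle} is never larger than \eqref{san}, up to a constant. It is much smaller when $n\gg T$. In the genomic regime $n\asymp T$, the factor $(\log T)^4$ is replaced by $\log(ed_j/|m_j|)$, which is bounded at levels that are kept entirely.

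The next result shows that the penalty is optimal. Let $\Lambda_j'$ be the set of $(j,z)$ such that $(|z|+B)2^{-j}\le A/4$. Fix $j_*\ge0$ such that $|\Lambda_j'|\ge2$ for all $j\ge j_*$.

\begin{thm}\label{thmlower}
Let $h_0\in\mathcal H(L)$ satisfy $h_0\ge b>0$ on $[-A/2;A/2]$. There are $c_0,c>0$, depending only on $A$, $b$, $j_*$ and the basis, with the following property. For $j\ge j_*$, let $1\le k_j\le d_j$ be integers and let $\theta_j\ge0$ satisfy $\sum_j2^{j/2}\theta_j\le c_0$. Let $\Theta$ be the set of functions
\[h_0+\sum_{j\ge j_*}\sum_{\lambda\in\Lambda_j'}u_\lambda\tilde\varphi_\lambda\]
such that, at each level $j$, at most $k_j$ of the $u_\lambda$ are nonzero and $|u_\lambda|\le\theta_j$. Then $\Theta\subset\mathcal H(2L)$ and, for all $n\ge1$ and $T\ge1$,
\[\inf_{\hat h}\sup_{h\in\Theta}\E\|\hat h-h\|_2^2\ge c\sum_{j\ge j_*}k_j\min\Big\{\theta_j^2,\ \frac{\log(ed_j/k_j)}{I_j}\Big\}.\]
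\end{thm}

For a Lipschitz basis, this sum bounds the infimum of Theorem \ref{thmoracle} evaluated at $h-h_0$. The proof of that theorem is unchanged if the coefficients of $h_0$ are subtracted before thresholding and added back afterwards. Hence the sum is the minimax risk over $\Theta$, up to constants and the additive term $v_0$.

We turn to Besov balls. For $s,D,L>0$ and $1\le p\le\infty$, let $s'=s+1/2-1/p$ and
\[\mathcal B^s_{p,\infty}(D,L)=\big\{h\in\mathcal H(L):\|(\beta_\lambda)_{\lambda\in\Lambda_j}\|_{\ell_p}\le D2^{-js'}\text{ for all }j\ge-1\big\}.\]

\begin{cor}\label{corbesov}
Assume that the basis is Lipschitz, that $\psi$ is orthogonal to polynomials of degree at most $s$, and that $\gamma\ge\gamma_0$. Up to constants independent of $n\ge1$ and $T\ge1$, the minimax quadratic risk over $\mathcal B^s_{p,\infty}(D,L)$ and the maximal risk of $\tilde h$ are both equal to:
\begin{itemize}
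\item[(a)] $r_{n,T}$, if $p>6/(2s+3)$, and in particular for all $s>0$ if $p\ge2$;
\item[(b)] $\displaystyle\sum_{j\ge-1}\mathcal R_j$, where $\displaystyle\mathcal R_j=\max_{1\le k\le d_j}k\min\big\{v_j\ell_j(k),\,2^{-2js'}k^{-2/p}\big\}$, if $s>1/p$.
\end{itemize}
\end{cor}

The rate $r_{n,T}$ has three regimes:
\[r_{n,T}=\begin{cases}
(T/n)^{2s/(2s+3)}&\text{if }1\le T\le n^{(2s+1)/(4s+4)},\\
T^{-2s/(2s+1)}&\text{if }n^{(2s+1)/(4s+4)}\le T\le n,\\
n^{-2s/(2s+1)}&\text{if }T\ge n.
\end{cases}\]
In case (a), the risk of $\tilde h$ is therefore $O(n^{-s/(2s+2)})$ uniformly in $T$. For $n\asymp T$, we obtain Corollary 2.1 of \cite{San} without its logarithmic factor, and for $n\gg T$ the loss predicted by \eqref{san} does not occur.

Our last result concerns the pointwise risk. Fix $x_0$ and $\delta>0$ with $[x_0-\delta;x_0+\delta]\subset[-A;A]$. Let $\mathcal C^s(L)$ be the set of functions $h\ge0$ supported in $[-A;A]$, with $\|h\|_1\le L$, whose H\"older norm of order $s$ on $[x_0-\delta;x_0+\delta]$ is at most $L$.

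\begin{thm}\label{thmpoint}
For all $s,L>0$, uniformly in $n\ge1$ and $T\ge1$,
\[\inf_{\hat\vartheta}\sup_{h\in\mathcal C^s(L)}\E\big(\hat\vartheta-h(x_0)\big)^2\asymp r_{n,T}.\]
The upper bound also holds if the number of parents is Poisson with mean proportional to $n$.
\end{thm}

The last sentence covers the model of \cite{HT}, with $T=1/\sigma$ and $h$ equal to their dispersal density times the known mean number of children. The ratio of \eqref{ht} to $r_{n,T}$ tends to infinity when $n^{(2s+1)/(4s+4)}\ll T\ll n^{(2s+1)/(2s+2)}$, so their lower bound fails in this range. For instance, if $s=1$ and $\sigma=n^{-7/12}$, it asserts a root mean squared error of order at least $n^{-1/12}$, whereas \eqref{bulk} achieves $n^{-7/36}$. Checking this requires only the first variance bound of Lemma \ref{lemvar}. The upper bounds of \cite{HT} are unaffected, as is their finding that there is a least favorable intermediate scale. That scale is $\sigma=n^{-(2s+1)/(4s+4)}$, and the root mean squared error there is of order $n^{-s/(4s+4)}$ rather than $n^{-s/(6s+6)}$.

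\section{Implementation procedure}

The optimizations over subsets in Section 2.2 reduce to sorting.
\begin{description}
\item[Step 1] If $T>8R$, sort the parents modulo $\tau$ and compute the $c_i$, the set $\mathcal P$ and $\hat c$.
\item[Step 2] For $j\in\mathcal J$, compute the $\hat\beta_\lambda$ and, at bulk levels, the $\bb(\chi_\lambda)$. In \eqref{bulk}, a child interacts with at most $\hat c$ parents, and each such pair affects a bounded number of coefficients per level.
\item[Step 3] At bulk levels, $\hat\mu_j(k)-1$ is the average of the $k$ largest values $|\bb(\chi_\lambda)|$. Compute the thresholds \eqref{thr}.
\item[Step 4] At each level, let $y_1\ge y_2\ge\cdots$ be the sorted values $|\hat\beta_\lambda|$. Keep the $\hat k$ largest coefficients, where $\hat k\in\{0,\dots,d_j\}$ maximizes $\sum_{k\le\hat k}(y_k^2-\eta_j(k)^2)$.
\end{description}
We have not calibrated $\gamma$ numerically.

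\section{Conclusion}

Under the assumptions on $h$ made in \cite{San}, we have obtained an oracle inequality whose penalty is optimal for all $n$ and $T$, together with the resulting minimax rates. The constants are not sharp. For non-Lipschitz analysis wavelets, we prove the inequality only with $\min(n,T)$ in place of $I_j$. Corollary \ref{corbesov} leaves out the balls with both $s\le1/p$ and $p\le6/(2s+3)$, and the estimator in Theorem \ref{thmpoint} uses $s$. Unbounded supports, children without a parent and self-excitation are not treated.

\section{Appendix: Proofs}

Constants $C,c>0$ may vary between occurrences and never depend on $n$, $T$, $j$ or $k$. Those written $C_0$ depend only on $A$ and the basis. We put $a=1+\|h\|_1$.

\subsection{A general thresholding result}

The following deterministic lemma is a version of the usual model selection argument \cite{BM}. For $\xi\in\R^d$, we denote by $\xi^*(k)$ the $k$th largest of the $|\xi_\lambda|$, and by $\xi_m$ the vector $\xi$ with the coordinates outside $m$ set to zero.

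\begin{lem}\label{lemsel}
Let $y=\beta+\xi\in\R^d$, let $\eta(1),\dots,\eta(d)\ge0$ and $\pen(m)=\sum_{k\le|m|}\eta(k)^2$. Let $\hat m$ minimize $\|y_{m^c}\|^2+\pen(m)$. Then, for every $m$,
\[\|y_{\hat m}-\beta\|^2\le5\|\beta_{m^c}\|^2+3\,\pen(m)+7\|\xi\|^2\,\1\{\xi^*(k)>\eta(k)/2\text{ for some }k\}.\]
\end{lem}

\begin{proof}
Minimality gives $\|y_{m\setminus\hat m}\|^2\le\|y_{\hat m\setminus m}\|^2+\pen(m)-\pen(\hat m)$. Hence
\[\|\beta_{m\setminus\hat m}\|^2\le2\|y_{m\setminus\hat m}\|^2+2\|\xi_m\|^2\le4\|\beta_{m^c}\|^2+4\|\xi_{\hat m}\|^2+2\,\pen(m)-2\,\pen(\hat m)+2\|\xi_m\|^2.\]
The loss is at most $\|\xi_{\hat m}\|^2+\|\beta_{m^c}\|^2+\|\beta_{m\setminus\hat m}\|^2$, and so at most
\[5\|\beta_{m^c}\|^2+2\,\pen(m)+2\|\xi_m\|^2+5\|\xi_{\hat m}\|^2-2\,\pen(\hat m).\]
If $\xi^*(k)\le\eta(k)/2$ for all $k$, use $\|\xi_S\|^2\le\pen(S)/4$ for $S=m$ and $S=\hat m$. Otherwise use $\|\xi_S\|\le\|\xi\|$.
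\end{proof}

\subsection{Proof of Lemma \ref{lemvar}}\label{secvar}

Let $\Phi_0(u)=\int f(t-u)h(t)\,dt$, which is supported in $[-2R;2R]$, and let
\[\Phi(u)=\int f^\circ(t-u)h(t)\,dt=\sum_{z\in\Z}(-1)^z\Phi_0(u-z\tau).\]
Since $\tau>4R$, the translates in the sums defining $f^\circ$ and $\Phi$ have disjoint supports, and $\Phi(0)=\beta(f)$. Both functions change sign under a shift by $\tau$, so they are $T$-periodic with mean zero. For $U$ uniform on $[0;T]$ and every $t$, it follows that
\[\E f^\circ(t-U)=\E\Phi(t\pm U)=0,\qquad\E f^\circ(t-U)^2=\frac2T\|f\|_2^2,\qquad\E\Phi(t\pm U)^2=\frac2T\|\Phi_0\|_2^2\le\frac2T\|f\|_2^2\|h\|_1^2.\]
Given the parents, the mean of $\bb(f)$ is $\beta(f)+n^{-1}\sum_{i\ne l}\Phi(U_i-U_l)$. The terms of the sum are centered, and two terms are uncorrelated unless they involve the same unordered pair. So $\bb(f)$ is unbiased, and its conditional mean has variance at most $2\E\Phi(U_1-U_2)^2\le4\|f\|_2^2\|h\|_1^2/T$. The expected conditional variance is
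\[\frac1{n^2}\sum_{l=1}^n\E\int\Big(\sum_{i=1}^nf^\circ(t-U_i)\Big)^2h(t-U_l)\,dt=\frac1n\Big(\int f^2h+\frac{2(n-1)}T\|f\|_2^2\|h\|_1\Big),\]
as one sees by conditioning on $U_l$. This proves the first bound.

Now let $g=f^\sharp$ and $X_i=\int g\,dN^i$. The $X_i$ are i.i.d., and $\be(f)=\rho^{-1}\sum_iX_i$. For $x\ge-A$ we have $\int_0^Tg(x+u)\,du=-\int_x^\infty f'=f(x)$, so $\E X_1=\beta(f)/T$. Moreover,
\begin{equation}\label{g2}
\E\int g(t)^2h(t-U_1)\,dt\le\frac{\|h\|_1\|g\|_2^2}T.
\end{equation}
By the Cauchy--Schwarz inequality, $\E(\int g(t)h(t-U_1)\,dt)^2$ is at most $\|h\|_1$ times this quantity. Adding the two bounds controls $\E X_1^2$ and gives the second claim.\qed

\subsection{Technical lemmas}

We use two published inequalities, valid for all $x>0$.
\begin{itemize}
\item (Hanson--Wright, \cite[Theorem 1.1]{RV}.) Let $\varepsilon$ be a vector of independent Rademacher variables and $Q$ a real square matrix. With probability at least $1-2e^{-x}$, we have $|\varepsilon^\top Q\varepsilon-\operatorname{tr}Q|\le C(\|Q\|_{\mathrm{HS}}\sqrt x+\|Q\|_{\mathrm{op}}x)$, where $C$ is absolute.
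\item (\cite[Proposition 7]{Rey}.) Let $N$ be a Poisson process with integrable intensity $\nu$, and let $F$ be bounded. With probability at least $1-2e^{-x}$, we have $|\int F\,(dN-\nu\,dt)|\le(2x\int F^2\nu)^{1/2}+\|F\|_\infty x/3$.
\end{itemize}

Write $U_i=V_i+\tau\1_{\{\varepsilon_i=-1\}}$, where the $V_i$ are uniform on $[0;\tau[$, the $\varepsilon_i$ are Rademacher, and all are independent. The set $\mathcal P$ and the numbers $\hat c$ and $\hat v$ are functions of $V=(V_i)_{i\le n}$.

\begin{lem}\label{lembulk}
Let $T>8R$. Then $\E\hat v^2\le C_0/M^2$. Let $f$ be bounded and supported in $[-R;R]$, and put $K(f)=\sup_u\int f(t-u)^2h(t)\,dt$. For $x>0$, with probability at least $1-6e^{-x}$ given $V$,
\[|\bb(f)-\beta(f)|\le C_0\Big(\sqrt{aK(f)\,\hat v\,x}+a\|f\|_\infty\hat v\,x\Big).\]
\end{lem}

\begin{proof}
At least $n/2$ of the $c_i$ are at least $\hat c$, so $\hat c\le(2/n)\sum_ic_i$. Each $c_i-1$ is binomial with mean at most $16R\rho$. Hence $\E\hat c^2\le C_0(1+\rho)^2$, which gives the first claim.

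Put $q=|\mathcal P|$ and $K=K(f)$. The definition of $\hat c$ and the triangle inequality yield two facts:
\begin{itemize}
\item[(i)] for each $i\in\mathcal P$, at most $\hat c$ indices $l\le n$ satisfy $\dist(V_i-V_l)\le2R$;
\item[(ii)] for each $t\in\R$, at most $\hat c$ indices $i\in\mathcal P$ satisfy $\dist(t-V_i)\le2R$.
\end{itemize}
Let $F(t)=\sum_{i\in\mathcal P}f^\circ(t-U_i)=\sum_{i\in\mathcal P}\varepsilon_if^\circ(t-V_i)$, and let $\Phi$ be as in Section \ref{secvar}. Since $\Phi(U_i-U_l)=\varepsilon_i\varepsilon_l\Phi(V_i-V_l)$,
\begin{equation}\label{dec}
q\big(\bb(f)-\beta(f)\big)=\varepsilon^\top Q\varepsilon+\int F\,(dN-\nu\,dt),\qquad Q_{il}=\Phi(V_i-V_l)\1_{\{i\in\mathcal P,\ l\ne i\}}.
\end{equation}
The matrix $Q$ has zero trace and at most $q$ nonzero rows. By (i) and (ii), each row and each column has at most $\hat c$ nonzero entries. By the Cauchy--Schwarz inequality, the entries are bounded by $\|\Phi_0\|_\infty\le\sqrt{aK}$. Thus $\|Q\|_{\mathrm{HS}}^2\le q\hat c\,aK$ and $\|Q\|_{\mathrm{op}}\le\hat c\sqrt{aK}$. Outside an event of conditional probability $2e^{-x}$,
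\begin{equation}\label{chaos}
|\varepsilon^\top Q\varepsilon|\le C_0\sqrt{aK}\big(\sqrt{q\hat cx}+\hat cx\big).
\end{equation}

Next, $F^2$ is $\tau$-periodic, so $\int F^2\nu=\sum_l\int F(t)^2h(t-V_l)\,dt=\varepsilon^\top Q'\varepsilon$, where
\[Q'_{ii'}=\1_{\{i,i'\in\mathcal P\}}\sum_{l=1}^n\int f^\circ(t-V_i)f^\circ(t-V_{i'})h(t-V_l)\,dt.\]
In $Q'_{ii}$, at most $\hat c$ terms are nonzero by (i). Each is at most $K$, because $\tau>4R$ and so at most one translate of $f$ meets the support of $h$. As $Q'$ is positive semidefinite, all its entries are bounded by $\hat cK$. Also $Q'_{ii'}=0$ unless $\dist(V_i-V_{i'})\le2R$. Hence
\[\operatorname{tr}Q'\le q\hat cK,\qquad\|Q'\|_{\mathrm{HS}}^2\le q\hat c^3K^2,\qquad\|Q'\|_{\mathrm{op}}\le\hat c^2K.\]
Outside an event of conditional probability $2e^{-x}$, we get $\int F^2\nu\le C_0K(q\hat c+\hat c^2x)$. By (ii), $\|F\|_\infty\le\hat c\|f\|_\infty$. We apply the Poisson inequality given the parents. Outside a third event of conditional probability $2e^{-x}$,
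\[\Big|\int F\,(dN-\nu\,dt)\Big|\le C_0\big(\sqrt{Kq\hat cx}+\sqrt K\,\hat cx+\|f\|_\infty\hat cx\big).\]
Combine this with \eqref{dec} and \eqref{chaos}, use $K\le a\|f\|_\infty^2$, and divide by $q$.
\end{proof}

\begin{lem}\label{lemedge}
Let $f$ be Lipschitz and supported in $[-R;R]$. For $x>0$, with probability at least $1-2e^{-x}$,
\[|\be(f)-\beta(f)|\le C_0\,a\big(\|f'\|_2\sqrt{x/\rho}+\|f'\|_\infty\,x/\rho\big).\]
\end{lem}

\begin{proof}
Take $g$ and $X_i$ as in Section \ref{secvar}, and let $|u|\le1/(2a\|g\|_\infty)$. Then $\E e^{uX_1}=\E e^Y$ with $Y=\int(e^{ug(t)}-1)h(t-U_1)\,dt$. For $|y|\le1$, we have $|e^y-1|\le2|y|$ and $e^y\le1+y+y^2$. So $|Y|\le1$ and, by \eqref{g2} and the Cauchy--Schwarz inequality,
\[\E Y\le u\,\E X_1+u^2\|h\|_1\|g\|_2^2/T,\qquad\E Y^2\le4u^2\|h\|_1^2\|g\|_2^2/T.\]
Since $\log\E e^Y\le\E Y+\E Y^2$, we obtain $\log\E\exp\big(u\sum_i(X_i-\E X_i)\big)\le4a^2u^2\rho\|g\|_2^2$. Chernoff's bound gives $|\sum_i(X_i-\E X_i)|\le4a(\|g\|_2\sqrt{\rho x}+\|g\|_\infty x)$ with probability at least $1-2e^{-x}$. Divide by $\rho$.
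\end{proof}

Let $\P_h$ denote the joint law of the parents and children.

\begin{lem}\label{lemkl}
Let $h_1,h_2\in\mathcal H(L)$, with $h_2\ge b>0$ on $[x_0-2r;x_0+2r]$. Suppose that $g=h_1-h_2$ is supported in $[x_0-r;x_0+r]$ and that $\int g=0$. Put $G(t)=\int_{-\infty}^tg$. Then the Kullback--Leibler divergence satisfies
\[\mathrm{KL}(\P_{h_1},\P_{h_2})\le\frac{M\|g\|_2^2+4\rho\|G\|_2^2}{b\min(r,1)}.\]
\end{lem}

\begin{proof}
Let $W_t=\{u\in[0;T]:|t-u-x_0|\le2r\}$, let $Z_t$ be the number of parents in $W_t$, and let $S_t=\sum_ig(t-U_i)$. The conditional intensities satisfy $\nu_1(t)-\nu_2(t)=S_t$ and $\nu_2(t)\ge bZ_t$. Also $S_t=0$ if $Z_t=0$. The parents have the same law under both hypotheses, so
\[\mathrm{KL}(\P_{h_1},\P_{h_2})=\E\int\Big(\nu_1\log\frac{\nu_1}{\nu_2}-\nu_1+\nu_2\Big)\le\E\int\frac{(\nu_1-\nu_2)^2}{\nu_2}\le\frac1b\int\E\Big[\frac{S_t^2}{Z_t}\1_{Z_t\ge1}\Big]dt.\]
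Only $t\in[x_0-r;x_0+T+r]$ contributes, and then $|W_t|\ge r_1:=\min(r,1)$. Given $Z_t$, the parents in $W_t$ are i.i.d.\ uniform on $W_t$. Therefore
\[\E\Big[\frac{S_t^2}{Z_t}\1_{Z_t\ge1}\Big]\le\frac{\P(Z_t\ge1)}{|W_t|}\int_0^Tg(t-u)^2\,du+\frac{\E Z_t}{|W_t|^2}\big(G(t)-G(t-T)\big)^2.\]
We have $\E Z_t=\rho|W_t|$. So the first ratio is at most $\min(\rho,1)/r_1$, and the second is at most $\rho/r_1$. Integrate over $t$ and note that $T\min(\rho,1)=M$.
\end{proof}

\subsection{Proof of Theorem \ref{thmoracle}}

The definition of the levels and the first claim of Lemma \ref{lembulk} give
\begin{equation}\label{levels}
2^j\le n,\quad2^jv_j\le1,\quad\E\hat v_j^2\le C_0v_j^2\quad(j\in\mathcal J),\qquad\qquad2^{-j}\le C_0v_j\quad(j\notin\mathcal J).
\end{equation}
Indeed, $4^j/\rho\le2v_j$ at an edge level and $1/M\le2v_j$ at a bulk level. At a discarded level, $M\le\max(8R,2^j)$, and in the Lipschitz case $\rho4^{-j}<\max(M,2^j)$.

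Fix $j\in\mathcal J$ and let $\xi=(\hat\beta_\lambda-\beta_\lambda)_{\lambda\in\Lambda_j}$. We write $\P_j$ and $\E_j$ for probability and expectation given $V$ at a bulk level, and for the unconditional ones at an edge level. We abbreviate $\ell_j(k)$ to $\ell$.

\subsubsection{The ordered errors}

Let $y\ge1$ and $x_k=(2+y)k\ell$. The number of ways to choose $S\subset\Lambda_j$ with $|S|=k$, together with signs $(\omega_\lambda)_{\lambda\in S}$, is at most $(2ed_j/k)^k\le e^{2k\ell}$. For each choice, put
\[f_1=\sum_{\lambda\in S}\omega_\lambda\varphi_\lambda,\qquad f_2=\delta_j^{1/2}\sum_{\lambda\in S}\omega_\lambda\chi_\lambda.\]
Both functions are bounded by $C_02^{j/2}$ and vanish outside a union of at most $C_0k$ intervals of length $\delta_j$.

Suppose that $j$ is a bulk level, and let
\[\mu(k)=\max_{S\subset\Lambda_j,\,|S|=k}\ \frac1k\sum_{\lambda\in S}\beta(\chi_\lambda)\le L.\]
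The supports of the $\chi_\lambda$, $\lambda\in\Lambda_j$, cover $[-A;A]$. So any $k$ cells of the grid $\delta_j\Z$ carry $h$-mass at most $k\delta_j\mu(k)$. Every translate of the support of $f_1$ or $f_2$ is covered by $C_0k$ such cells. Hence $K(f_1)$ and $K(f_2)$ are at most $C_0k\mu(k)$.

Apply Lemma \ref{lembulk} with $x=x_k$ to all these functions, for all $k$. Since $k\ell\ge\log(ed_j)$, the total failure probability is at most
\begin{equation}\label{fail}
12\sum_{k=1}^{d_j}e^{-yk\ell_j(k)}\le12\,d_j(ed_j)^{-y}\le12e^{-y}.
\end{equation}
Choose $S$ and the signs so that the error on $f_1$, or on $f_2$, is a sum of $k$ largest absolute errors, and divide by $k$. Writing $w=2^j\hat v_j\ell$, we obtain for all $k$, outside the failure event,
\begin{align}
\xi^*(k)&\le C_0\,y\big(\sqrt{a\mu(k)\hat v_j\ell}+a2^{j/2}\hat v_j\ell\big),\label{o1}\\
|\hat\mu_j(k)-1-\mu(k)|&\le C_0\,y\big(\sqrt{a\mu(k)w}+aw\big).\label{o2}
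\end{align}

Suppose now that $j$ is an edge level. Then $\|f_1'\|_\infty\le C_02^{3j/2}$ and $\|f_1'\|_2^2\le C_0k4^j$. Lemma \ref{lemedge} and the same union bound show that, outside an event with probability bounded as in \eqref{fail}, for all $k$,
\begin{equation}\label{o3}
\xi^*(k)\le C_0\,y\,a\big(\sqrt{\hat v_j\ell}+2^{-j/2}\hat v_j\ell\big).
\end{equation}

\subsubsection{The thresholds dominate the errors}

Take $y=13$. At a bulk level, \eqref{o2} and the arithmetic--geometric mean inequality give $\mu(k)\le2\hat\mu_j(k)+C_0aw$. We insert this in \eqref{o1}, and we use \eqref{o3} at an edge level. In both cases, for all $k$,
\[\xi^*(k)\le C_0\,a\Big(\sqrt{\hat\mu_j(k)\hat v_j\ell}+2^{j/2}\hat v_j\ell\Big).\]
The variable $N(\R)$ is Poisson with mean $n\|h\|_1$ and is independent of the parents. The event $\hat a<a/2$ requires $\|h\|_1>1$ and $N(\R)<n\|h\|_1/2$, so its probability is at most $e^{-n/8}$.

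Let $\gamma_0$ be four times the constant $C_0$ in the last display, and let $\Omega_j=\{\xi^*(k)\le\eta_j(k)/2\text{ for all }k\}$. For $\gamma\ge\gamma_0$, since $d_j\le C_0n$,
\begin{equation}\label{bad}
\P_j(\Omega_j^c)\le12d_j^{-12}+e^{-n/8}\le C_0d_j^{-12}.
\end{equation}

\subsubsection{Moment bounds}

From now on, constants may depend on $L$ and $\gamma$. Put $\zeta(k)=\hat v_j\ell+2^j\hat v_j^2\ell^2$. The bounds \eqref{o1}--\eqref{o3} hold with $\P_j$-probability at least $1-12e^{-y}$ for every $y\ge1$. Integrating the tails gives
\[\E_j\,\hat\mu_j(k)^2\le C(1+2^j\hat v_j\ell)^2,\qquad\E_j\,\xi^*(1)^4\le C\zeta(1)^2.\]
Also $\E_j\hat a^4\le C$. By the Cauchy--Schwarz inequality, $\E_j\eta_j(k)^2\le C\zeta(k)$, and then by \eqref{levels},
\begin{equation}\label{meta}
\E\,\eta_j(k)^2\le C\big(v_j\ell_j(k)+2^jv_j^2\ell_j(k)^2\big).
\end{equation}
Similarly, \eqref{bad} gives $\E_j[\|\xi\|^2\1_{\Omega_j^c}]\le Cd_j^{-5}\zeta(1)$. Using $2^jv_j\le1$ and $v_j\le4^{j+1}v_0$, we deduce
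\begin{equation}\label{mrem}
\E\big[\|\xi\|^2\1_{\Omega_j^c}\big]\le Cd_j^{-5}\ell_j(1)^2v_j\le C2^{-j}v_0.
\end{equation}

\subsubsection{Completion of the proof}

Let $\tilde\beta_\lambda$ be the coefficients of $\tilde h$. Take $m_j\subset\Lambda_j$ with $|m_j|=k$. We claim that, for every $j\ge-1$,
\begin{equation}\label{levelwise}
\E\sum_{\lambda\in\Lambda_j}(\tilde\beta_\lambda-\beta_\lambda)^2\le C\Big(\sum_{\lambda\in\Lambda_j\setminus m_j}\beta_\lambda^2+v_jk\ell_j(k)+2^{-j}v_0\Big).
\end{equation}
Note that $\beta_\lambda^2\le C2^{-j}$, because $h$ is bounded. If $j\notin\mathcal J$, then $\tilde\beta_\lambda=0$, and $\beta_\lambda^2\le Cv_j$ by \eqref{levels}. This proves \eqref{levelwise} for such $j$.

Let $j\in\mathcal J$. If $k=0$, the claim follows from Lemma \ref{lemsel} and \eqref{mrem}. If $k\ge1$ and $2^jv_j\ell_j(k)>1$, then $\sum_{\lambda\in m_j}\beta_\lambda^2\le Cv_jk\ell_j(k)$, so the claim follows from the case $k=0$. Suppose finally that $k\ge1$ and $2^jv_j\ell_j(k)\le1$. Since $\ell_j(i)=\ell_j(k)+\log(k/i)$, we have $\sum_{i\le k}\ell_j(i)^p\le Ck\ell_j(k)^p$ for $p=1,2$. So \eqref{meta} gives $\E\,\pen(m_j)\le Cv_jk\ell_j(k)$, and Lemma \ref{lemsel} with \eqref{mrem} proves the claim.

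Sum \eqref{levelwise} over $j$. The Riesz property $\|\tilde h-h\|_2^2\le C\sum_\lambda(\tilde\beta_\lambda-\beta_\lambda)^2$ concludes the proof.\qed

\subsection{Proof of Theorem \ref{thmlower}}

Every $h\in\Theta$ satisfies $\|h-h_0\|_\infty\le C_0\sum_j2^{j/2}\theta_j\le b/2$ if $c_0$ is small enough. Moreover $h-h_0$ is supported in $[-A/4;A/4]$. So $h\in\mathcal H(2L)$ and $h\ge b/2$ on $[-A/2;A/2]$.

For $j\ge j_*$, we have $|\Lambda_j'|\ge cd_j$. Put $k_j'=\min(k_j,\lfloor|\Lambda_j'|/2\rfloor)$ and $w_j=\lfloor|\Lambda_j'|/k_j'\rfloor$. Then
\[k_j'\ge ck_j,\qquad w_j\ge2,\qquad\log(2w_j)\ge c\,\ell_j(k_j).\]
Choose $k_j'$ disjoint groups of $w_j$ indices in $\Lambda_j'$, and set $\vartheta_j^2=\min\{\theta_j^2,\,c_1\log(2w_j)/I_j\}$, with $c_1$ fixed below. We define a prior on $\Theta$ as follows. Independently in each group of each level $j_*\le j\le J$, pick one index $\lambda$ and one sign uniformly, and set $u_\lambda=\pm\vartheta_j$. All other $u_\lambda$ are zero.

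Fix a group at level $j$, and condition on the choices in all other groups. There remain $2w_j$ equally likely hypotheses. The difference $g$ of any two is a combination of at most two reconstruction wavelets of level $j$. These have compact support and zero integral, so $\|g\|_2^2\le C\vartheta_j^2$ and $\|G\|_2^2\le C4^{-j}\vartheta_j^2$. By Lemma \ref{lemkl} with $x_0=0$ and $r=A/4$, all pairwise divergences are at most $CI_j\vartheta_j^2$. This is at most $\frac14\log(2w_j)$ if $c_1$ is small enough.

By Fano's inequality \cite[Chapter 2]{Tsy}, any test between these hypotheses has average error probability at least
\[1-\frac{\frac14\log(2w_j)+\log2}{\log(2w_j)}\ge\frac14.\]
The coefficient vectors of the hypotheses are at mutual distance at least $\sqrt2\,\vartheta_j$. Hence any estimator has Bayes risk at least $\vartheta_j^2/8$ on the coefficients of this group. Summing over the groups and using the Riesz property, we find that the minimax risk is at least $c\sum_{j_*\le j\le J}k_j'\vartheta_j^2$. Let $J\to\infty$.\qed

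\subsection{Proof of Corollary \ref{corbesov}}

\emph{Upper bounds.} We first check that a suitable $m_j$ makes the contribution of level $j$ to Theorem \ref{thmoracle} at most $C\mathcal R_j$. If $p\ge2$, take $m_j=\emptyset$ or $m_j=\Lambda_j$. By H\"older's inequality, the better choice costs at most $C\min(d_j^{1-2/p}2^{-2js'},d_jv_j)\le C\mathcal R_j$.

If $p<2$, let $k$ be the largest integer in $\{1,\dots,d_j\}$ with $v_j\ell_j(k)\le2^{-2js'}k^{-2/p}$, and let $k=0$ if there is none. Keep the $k$ largest coefficients. The penalty is at most $\mathcal R_j$. The $i$th largest coefficient is at most $D2^{-js'}i^{-1/p}$ in absolute value. So, if $k<d_j$, the bias is at most $C2^{-2js'}(k+1)^{1-2/p}$, which is at most $C\mathcal R_j$ by the maximality of $k$.

Since $v_0\le\mathcal R_0$, the risk of $\tilde h$ is at most $C\sum_j\mathcal R_j$. This is the upper bound in (b).

In case (a), choose $\kappa$ with $3/(2s+3)<\kappa<\min(p/2,1)$, and write $u=k/d_j$. We have $\min(x,y)\le x^{1-\kappa}y^\kappa$, and $u^{1-2\kappa/p}\log(e/u)$ is bounded on $]0;1]$. Together with $k\ell_j(k)\le d_j$, this gives
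\[\mathcal R_j\le C\min\big\{2^jv_j,\ (2^jv_j)^{1-\kappa}2^{-2js\kappa}\big\}.\]
Now $v_j\le\epsilon4^{\alpha j}$ holds both for $(\epsilon,\alpha)=(1/M,0)$ and for $(\epsilon,\alpha)=(1/\rho,1)$. The second pair is needed only when $\rho\ge1$, so we may assume $\epsilon\le1$. Use the first bound on $\mathcal R_j$ when $2^j\le\epsilon^{-1/(2s+2\alpha+1)}$, and the second one otherwise. Both series are geometric and dominated by their terms at the transition, because $(2\alpha+1)(1-\kappa)<2s\kappa$. Hence $\sum_j\mathcal R_j\le C\epsilon^{2s/(2s+2\alpha+1)}$. The better of the two pairs gives $Cr_{n,T}$.

\emph{Lower bounds.} Take a smooth function $h_0\ge0$, supported in $[-A;A]$ and positive on $[-A/2;A/2]$. By the vanishing moments of $\psi$, its coefficients are $O(2^{-j(s+1/2)})$. After multiplying it by a small constant, we may assume $h_0\in\mathcal B^s_{p,\infty}(D/2,L/2)$. The set $\Theta$ of Theorem \ref{thmlower} is then contained in $\mathcal B^s_{p,\infty}(D,L)$ whenever $\theta_j\le(D/2)2^{-js'}k_j^{-1/p}$.

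For (a), choose $j\ge j_*$ with $2^j\asymp\max(M^{1/(2s+1)},\rho^{1/(2s+3)})$, so that $I_j\le C2^{j(2s+1)}$. Take $k_j=d_j$ and $\theta_j=c2^{-j(s+1/2)}$, with zero amplitude at all other levels. Theorem \ref{thmlower} gives the lower bound $c2^{-2js}\asymp r_{n,T}$.

For (b), let $k_j$ attain the maximum in $\mathcal R_j$, and take $\theta_j=c2^{-js'}k_j^{-1/p}$. Then $\sum_j2^{j/2}\theta_j\le c\sum_{j\ge0}2^{-j(s-1/p)}\le c_0$ for small $c$. Theorem \ref{thmlower} gives the lower bound $c\sum_{j\ge j_*}\mathcal R_j$. The remaining levels satisfy $\sum_{j<j_*}\mathcal R_j\le Cv_{j_*}\le C\mathcal R_{j_*}$.\qed

\subsection{Proof of Theorem \ref{thmpoint}}

\emph{Upper bound.} Let $\omega$ be a smooth function supported in $[-1;1]$, with integral $1$ and vanishing moments of orders $1,\dots,\lfloor s\rfloor$. For $0<w\le\delta$, put $f=w^{-1}\omega((\cdot-x_0)/w)$. By Taylor's formula, $|\beta(f)-h(x_0)|\le Cw^s$. Lemma \ref{lemvar} gives
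\[\E\big(\bb(f)-h(x_0)\big)^2\le C\Big(w^{2s}+\frac1w\Big(\frac1n+\frac1T\Big)\Big),\qquad\E\big(\be(f)-h(x_0)\big)^2\le C\Big(w^{2s}+\frac T{nw^3}\Big).\]
Take $w=\delta M^{-1/(2s+1)}$ in the first bound and, if $\rho\ge1$, $w=\delta\rho^{-1/(2s+3)}$ in the second. If $T\le8R$, then $M$ is bounded and the zero estimator attains the first rate. The better estimator has risk at most $Cr_{n,T}$.

Suppose that the number $n'$ of parents is Poisson with mean proportional to $n$. We keep the same $w$, use the estimators with $n'$ in place of $n$, and return $0$ if $n'=0$. The two bounds hold conditionally on $n'\ge1$. Since $\E[\1_{n'\ge1}/n']\le2/\E n'\le C/n$ and $\P(n'=0)\le C/n\le Cr_{n,T}$, the rate is unchanged.

\emph{Lower bound.} Take a smooth $h_0\in\mathcal C^s(L/2)$ that is positive on $[x_0-\delta/2;x_0+\delta/2]$. Take a smooth $\omega_1$ supported in $[-1;1]$, with $\omega_1(0)=1$ and $\int\omega_1=0$. Put
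\[w=\frac\delta4\,r_{n,T}^{1/(2s)},\qquad g=c\,w^s\omega_1\Big(\frac{\cdot-x_0}w\Big).\]
For small $c$, we have $h_0+g\in\mathcal C^s(L)$. Lemma \ref{lemkl} with $r=\delta/4$ gives
\[\mathrm{KL}(\P_{h_0+g},\P_{h_0})\le Cc^2\big(Mw^{2s+1}+\rho w^{2s+3}\big)\le Cc^2,\]
which is at most $1/2$ for small $c$. By Pinsker's inequality, the two laws are then at total variation distance at most $1/2$. The two-point bound \cite[Theorem 2.2]{Tsy} shows that every estimator has maximal risk at least $g(x_0)^2/16\asymp r_{n,T}$.\qed

\end{document}
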